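\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\ccov}{c^{\mathrm{cov}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Cover Times of the Coalescing-Branching Random Walk on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the coalescing-branching random walk, or cobra walk, every active vertex of a graph activates $\kappa$ random neighbors and then falls silent. On the hypercube with $n=2^d$ vertices, its cover time was known to lie between constant multiples of $\log n$ and $\log^2 n$. We prove that it is $(\ccov_\kappa+o(1))d$, in probability and in expectation, for every branching factor $\kappa>1$. The constant is explicit, and $\ccov_2\approx1.898$. The first passage time to a fixed vertex is given by a first-moment equation, whose solution undergoes a transition at $\kappa=e$. Both results follow from a general formula that expresses the cover time, on a class of abelian Cayley graphs, through the transition probabilities of a single random walk.
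\end{abstract}

\section{Introduction}

The cobra walk was introduced by Dutta, Pandurangan, Rajaraman and Roche \cite{DPRR} as a way to spread a message through a network with few transmissions per vertex and no memory. In each round, every vertex holding the message forwards it to $\kappa$ random neighbors and forgets it. Copies that arrive at the same vertex merge. The process is also a discrete-time epidemic with a bounded number of contacts, and on sequence spaces it has been used to model the mutation and division of B-cells \cite{BMW}. The basic quantity is the \emph{cover time} $\tcov$, the first round by which every vertex has received the message.

The hypercube $\{0,1\}^d$, with $n=2^d$ vertices, is a standard test case. Its diameter gives $\tcov\ge d=\log_2n$. For $\kappa=2$, the general estimates in \cite{MRR}, \cite{CRR16} and \cite{CRR17} give upper bounds of order $\log^8n$, $\log^4n$ and $\log^3n$, respectively.\footnote{The spectral estimates are applied to a lazy version of the walk, since the hypercube is bipartite.} Cooper, Radzik and Rivera \cite{CRR17} suggested that the true order is $\log n$. The best bound we know of is $O(\log^2n)$. It follows from the theorem of Berenbrink, Giakkoupis and Kling \cite{BGK} that a regular graph of conductance $\phi$ is covered in $O(\phi^{-1}\log n)$ rounds. That theorem is tight in general, and the hypercube has $\phi=1/d$, so conductance alone cannot close the gap.

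For branching random walk on the hypercube \emph{without} coalescence, Blanchet and Zhang \cite{BZ} located first passage times by a first-moment equation. Their proofs combine a second moment estimate with a bootstrapping step, in which the population first grows and its members then make independent attempts at the target. Coalescence destroys this independence. We show that the strategy can nevertheless be carried out for the cobra walk, and that it determines the cover time.

\paragraph{Main contribution.}
Let $q\in(0,1)$ solve $q=e^{-\kappa(1-q)}$, and let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. We prove that a fixed vertex at distance $\alpha d$ from the start is first visited at time $(c_\kappa(\alpha)+o_\p(1))d$, where $c_\kappa(\alpha)$ comes from the first-moment equation \eqref{eq:1}, and that
\begin{align}
\frac{\tcov}{d}\longrightarrow \ccov_\kappa:=\max_{0\le\alpha\le1}\Big(c_\kappa(\alpha)+\frac{2H(\alpha)}{\kappa(1-q)}\Big)\label{eq:ccov}
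\end{align}
in probability and in expectation. In particular, the cover time is of order $\log n$.

\paragraph{Results by regime.}
\begin{enumerate}
\item \textbf{Slow branching: $\kappa\in(1,e)$.} Here $c_\kappa(\alpha)>\alpha$ for every $\alpha$, so no fixed target is reached at unit speed. For $\kappa=2$, numerical evaluation gives $c_2(1)\approx1.200$ and $\ccov_2\approx1.898$, with the maximum in \eqref{eq:ccov} at $\alpha\approx0.575$. The antipode is thus visited long before the cover time.
\item \textbf{Fast branching: $\kappa\ge e$.} Here $c_\kappa(\alpha)=\alpha$ exactly when $\alpha\ge e/\kappa$. Distant targets are reached along almost geodesic paths, while nearby targets require detours.
\item \textbf{Beyond the hypercube.} Theorem \ref{thm:general} gives the asymptotics of first passage and cover times on abelian Cayley graphs under three conditions on the simple random walk. They hold for all Hamming graphs $K_b^d$ and tori $\mathbb Z_b^d$ with $b$ fixed and $d\to\infty$.
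\end{enumerate}

\paragraph{Relation to prior work.}
The plan of the proof and the threshold $e$ come from \cite{BZ}, which treats independent particles in continuous time. Zhang \cite{Zhang} found the cover time of that model for slow branching. It agrees to first order with the passage time to an antipode, and \cite{Zhang} points to the loss of independence as the difficulty for cobra walks. The entropy term in \eqref{eq:ccov} is caused by coalescence: a vertex has boundedly many chances per round to be visited, however large the population is. Fill and Pemantle \cite{FP} used a similar effect to bound the cover time of Richardson's model from below.

We use several further ideas from the literature. Martinsson \cite{Mar} showed that the first-moment bound is sharp for first-passage percolation on Cartesian powers of abelian Cayley graphs, by controlling the expected logarithm of the first moment along a bridge. Lemma \ref{lem:bridge} is a pathwise counterpart, proved with the blowing-up method of \cite{AGK}. Lemma \ref{lem:growth} adapts Sa\u{g}lam's entropy proof \cite{Sag} that $p_t^{1/t}$ increases along times of a given parity. Lemma \ref{lem:compare} is an instance of Kuulasmaa's comparison principle \cite{Kuu}. The backward exploration from the target, and its analysis by exponential moments, follow \cite{CRR16}.

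\paragraph{Organization of the paper.}
Section \ref{sec:model} defines the model. Section \ref{sec:cube} states the results for the hypercube, and Section \ref{sec:general} states the general theorem and outlines its proof. Section \ref{sec:discussion} lists open questions. All proofs are in the appendices.

\section{Model setup and notation}\label{sec:model}

Let $\Gamma$ be an abelian group of order $n$, and let $S=-S\subseteq\Gamma\setminus\{0\}$ be a generating set of size $r$. The Cayley graph joins $x$ to $x+s$ for $s\in S$. We write $P$ for the transition matrix of its simple random walk, which is symmetric, and put $p_t(g)=P^t(0,g)$ and $P(x,A)=\sum_{y\in A}P(x,y)$. The hypercube is the case where $\Gamma=\mathbb Z_2^d$ and $S$ is the standard basis.

Fix a real number $\kappa>1$. Each \emph{site} $(x,u)\in\Gamma\times\{0,1,\dots\}$ independently chooses $\lfloor\kappa\rfloor$ uniform neighbors of $x$, with replacement, and one more with probability $\kappa-\lfloor\kappa\rfloor$. For each chosen $y$ we draw an \emph{arrow} from $(x,u)$ to $(y,u+1)$. The active set $V_t$ of the cobra walk consists of those $y$ for which a path of arrows leads from $(0,0)$ to $(y,t)$. It is never empty. For integer $\kappa$ this is the model of \cite{DPRR}, and for $\kappa\in(1,2)$ it is the variant in \cite{CRR16}. Define
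\[
\tau(g):=\min\{t\ge1:g\in V_t\},\qquad \tcov:=\max_{g\in\Gamma}\tau(g).
\]
The probability that $(x,u)$ has no arrow into a set $A$ is $z(P(x,A))$, where
\begin{align}
z(a):=(1-a)^{\lfloor\kappa\rfloor}\big(1-(\kappa-\lfloor\kappa\rfloor)a\big),\qquad 1-\kappa a\le z(a)\le e^{-\kappa a}.\label{eq:z}
\end{align}
A given arrow is therefore present with probability at most $\kappa/r$. Summing over paths gives
\begin{align}
\p(g\in V_t)\le m_t(g):=\kappa^tp_t(g).\label{eq:first}
\end{align}

\paragraph{Notation.} Logarithms are natural, $N:=\log n$, and $[t]:=\{1,\dots,t\}$. Limits are taken along a sequence of graphs with $n\to\infty$, and all estimates are for large $n$. We write $X=o_\p(N)$ if $X/N\to0$ in probability. The letter $c$ denotes a positive constant that may change from line to line, except where it is an argument of the function $\Phi$ below. Throughout, $q$ is the extinction probability of a Poisson$(\kappa)$ Galton--Watson process, so that $\log(1/q)=\kappa(1-q)$.

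\section{The hypercube}\label{sec:cube}

The bound \eqref{eq:first} leads to the \emph{first-moment equation}
\begin{align}
\kappa^tp_t(g)=1.\label{eq:1}
\end{align}
As time is discrete, we work with $t_*(g):=\min\{t\ge1:m_t(g)\ge1\}$. On the hypercube, let $|g|$ be the Hamming weight of $g$. For $\alpha\in[0,1]$ and $c>\alpha$, put
\begin{align}
\Phi(c,\alpha):=\inf_{v>0}\Big\{c\log\frac{\kappa c}{ev}+\alpha\log\sinh v+(1-\alpha)\log\cosh v\Big\},\qquad
c_\kappa(\alpha):=\inf\{c>\alpha:\Phi(c,\alpha)\ge0\}.\label{eq:Phi}
\end{align}
The function $\Phi$ is the exponential growth rate in $d$ of $m_t(g)$ for $t\sim cd$ and $|g|\sim\alpha d$. The threshold $e$ can be seen at the earliest possible time $t=|g|$, where $m_t(g)=\kappa^tt!/d^t\approx(\kappa\alpha/e)^t$.

\begin{proposition}\label{prop:solve}
Fix $\kappa>1$ and consider the hypercube as $d\to\infty$.
\begin{enumerate}[(i)]
\item The function $c_\kappa$ is continuous on $[0,1]$, and $t_*(g)=c_\kappa(|g|/d)d+o(d)$ uniformly in $g$.
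\item If $\kappa\alpha\ge e$, then $c_\kappa(\alpha)=\alpha$. Otherwise $c_\kappa(\alpha)$ is the unique root of $\Phi(\cdot,\alpha)$ in $(\alpha,\infty)$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:cube}
Fix $\kappa>1$. On the hypercube, as $d\to\infty$, we have $\tau(g)=c_\kappa(|g|/d)d+o_\p(d)$ uniformly in $g$. Moreover, with $\ccov_\kappa$ as in \eqref{eq:ccov},
\[
\tcov=\ccov_\kappa d+o_\p(d)\qquad\text{and}\qquad \E[\tcov]=(\ccov_\kappa+o(1))d.
\]
\end{theorem}

Here is the intuition behind \eqref{eq:ccov}. Followed backward in time, the arrows entering $(g,t)$ form approximately a Poisson$(\kappa)$ Galton--Watson tree. If $t>t_*(g)$ and the parity of $t$ is right, then $g\in V_t$ unless this tree dies out. So $g$ escapes each second round with probability about $q$. Among the roughly $e^{H(\alpha)d}$ vertices of weight $\alpha d$, the last one escapes for about $2H(\alpha)d/\log(1/q)$ rounds.

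\section{Abelian Cayley graphs}\label{sec:general}

We now consider sequences of abelian Cayley graphs with the following properties.
\begin{enumerate}[({A}1)]
\item The degree satisfies $\log r\le N^{1/7}$ for large $n$.
\item For each $\ee>0$ there is $\delta>0$ such that, for large $n$, $\max_xp_\ell(x)\le\ee^\ell$ whenever $1\le\ell\le\delta N$.
\item There is $C_0$ such that every $g$ satisfies $p_t(g)\ge n^{-C_0}$ for some $0\le t\le C_0N$.
\end{enumerate}
Condition (A2) says that the walk spreads quickly at short times, and it forces $r\to\infty$. Condition (A3) keeps $t_*(g)$ of order $N$. All three hold for Cartesian powers of a fixed abelian Cayley graph (Lemma \ref{lem:power}).

Call a time $t\ge1$ \emph{good} for $g$ if $m_t(g)\ge1$, and define
\begin{align}
L_T(g):=\#\{t\le T:t\text{ is good for }g\},\qquad T_*:=\min\Big\{T\in\mathbb N:\sum_{g\in\Gamma}q^{L_T(g)}\le1\Big\}.\label{eq:T}
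\end{align}
The sum in \eqref{eq:T} predicts the expected number of unvisited vertices, so $T_*$ solves a second first-moment equation.

\begin{theorem}\label{thm:general}
Fix $\kappa>1$ and assume (A1)--(A3).
\begin{enumerate}[(i)]
\item Uniformly in $g$, we have $\tau(g)=t_*(g)+o_\p(\log n)$.
\item The time $T_*$ is of order $\log n$. Moreover, $\tcov=T_*+o_\p(\log n)$ and $\E[\tcov]=(1+o(1))T_*$.
\end{enumerate}
\end{theorem}

The proof also gives polynomial tails, and hence a bound for the dual epidemic of \cite{CRR16}. In that epidemic one source vertex is always infected. In each round, every other vertex chooses neighbors as above, and it is infected in the next round if and only if it chose an infected vertex.

\begin{corollary}\label{cor:tail}
Fix $\kappa>1$ and assume (A1)--(A3). For each $K>0$ there is $K'$ such that $\p(\tcov>K'\log n)\le n^{-K}$ for large $n$. At round $\lceil K'\log n\rceil$ of the dual epidemic, all vertices are infected with probability at least $1-n^{1-K}$.
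\end{corollary}

We outline the upper bound in Theorem \ref{thm:general}. The cobra walk connects two sets of sites at least as often as an oriented percolation model with independent arrows. In that model, Janson's inequality turns a second moment estimate into a very small failure probability, and this takes the place of the independent attempts in \cite{BZ}. We bootstrap at both ends, growing $e^{N^{2/3}}$ sites forward from the origin and equally many backward from the target.

The second moment must then account for pairs of paths that separate and merge many times. As in the fast branching case of \cite{BZ}, we count only a restricted family of paths. Our restriction is that no stretch of the path has too many alternatives with the same endpoints. The steps of a bridge on an abelian group are exchangeable, and an entropy argument shows that most bridges obey this restriction.

For the lower bound on $\tcov$, we look for vertices whose backward trees die quickly at all good and nearly good times. These events are local, so exponentially many of them occur before time $T_*-\gamma N$, for any fixed $\gamma>0$. A conditional first moment bound rules out visits at the other times.

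\section{Discussions and open questions}\label{sec:discussion}

\begin{enumerate}[(i)]
\item Our error terms are $o(\log n)$. The second-order term and the limit law of $\tcov$ on the hypercube remain to be found.
\item Condition (A2) excludes lazy walks, and also tori whose side length grows with $d$. For lazy walks, siblings merge with probability bounded away from zero, so the first-moment equation itself should change.
\item Exchangeability is essential in Lemma \ref{lem:bridge}. We do not know whether \eqref{eq:T} gives the cover time of the symmetric group generated by all transpositions.
\end{enumerate}

\newpage
\appendix
\begin{center}{\LARGE\bf Appendix}\end{center}

Appendix \ref{app:prelim} collects tools, and Appendix \ref{app:solve} studies the first-moment equation. Appendix \ref{app:fpt} treats first passage times, and Appendix \ref{app:cover} treats cover times. We assume (A1)--(A3) throughout, except in Lemma \ref{lem:power}, where they are verified.

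\paragraph{Notation.} We use the scales
\[
M:=\lceil e^{N^{2/3}}\rceil,\qquad w:=\lceil N^{3/4}\rceil.
\]
Let $\Q$ be the law under which each possible arrow $(x,u)\to(x+s,u+1)$, $s\in S$, is present independently with probability $p:=1-e^{-\kappa/r}$. Note that $pr\to\kappa$. Norms and inner products are those of $\ell^2(\Gamma)$.

\section{Preliminary computations and elementary facts}\label{app:prelim}

We use three standard inequalities.
\begin{enumerate}[({F}1)]
\item \emph{Janson's inequality} \cite[Theorem 2.14]{JLR}. Suppose that the elements of a finite set are present independently, and let $Z$ count the members of a given family of subsets that are entirely present. Let $\Lambda$ be the sum, over ordered pairs of intersecting members (equal pairs included), of the probability that both are present. Then $Z=0$ with probability at most $\exp(-\E[Z]^2/(2\Lambda))$.
\item \emph{Concentration for permutations} \cite{Mau}. Let $Y$ be a function of a uniform permutation of $[t]$ that changes by at most $2$ when two entries are swapped. By Azuma's inequality, each of the events $Y-\E[Y]\ge u$ and $Y-\E[Y]\le-u$ has probability at most $e^{-u^2/(8t)}$, for $u\ge0$.
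\item \emph{Han's inequality} \cite[Section 17.6]{CT}. For an exchangeable law on $S^t$, let $D(j)$ be the relative entropy of the first $j$ coordinates with respect to the uniform law on $S^j$. Then $D(j)/j$ is nondecreasing.
\end{enumerate}
We also use that for a unit vector $f$ and an integer $i\ge0$,
\begin{align}
\langle f,P^{2i}f\rangle\ge\|Pf\|^{2i},\label{eq:spectral}
\end{align}
which is Jensen's inequality for the spectral measure of $f$.

\begin{lemma}\label{lem:compare}
Let $\mathcal A$ and $\mathcal B$ be finite sets of sites. The probability that no path leads from $\mathcal A$ to $\mathcal B$ is no larger under $\p$ than under $\Q$.
\end{lemma}

\begin{proof}
Only finitely many sites matter. Change the law of their outgoing arrows from $\p$ to $\Q$, one site $(x,u)$ at a time. A path uses at most one arrow out of $(x,u)$. So, given all other arrows, either a path exists regardless, or one exists exactly when $(x,u)$ has an arrow into a certain set $A$, possibly empty. In the second case the failure probability changes from $z(P(x,A))$ to $e^{-\kappa P(x,A)}$, which is no smaller by \eqref{eq:z}.
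\end{proof}

\begin{lemma}\label{lem:expand}
Fix $\kappa'<\kappa$. For large $n$, all $g\in\Gamma$ and all $A\subseteq\Gamma$ with $|A|\le M$,
\[
\sum_{y\ne g}\big(1-e^{-\kappa P(y,A)}\big)\ge\kappa'|A|.
\]
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Let $f=|A|^{-1/2}\mathbf 1_A$. Given $\ee>0$, take $\delta$ from (A2) and $i=\lfloor\delta N/2\rfloor$. By \eqref{eq:spectral}, $\|Pf\|^{2i}\le|A|\max_xp_{2i}(x)\le M\ee^{2i}$. Since $M^{1/i}\to1$ and $\ee$ is arbitrary, $\sum_yP(y,A)^2=o(|A|)$ uniformly in $A$. Now use $1-e^{-a}\ge a-a^2/2$, together with $\sum_yP(y,A)=|A|$ and $P(g,A)\le|A|/r$.
\end{proof}

\begin{lemma}\label{lem:power}
The $d$-th Cartesian powers of a fixed abelian Cayley graph with at least two vertices satisfy (A1)--(A3) as $d\to\infty$.
\end{lemma}

\begin{proof}
Both $r$ and $N$ are constant multiples of $d$, which gives (A1).

Let $\ell\le d/2$ and $p_\ell(x)>0$, so that $x$ has at most $\ell$ nonzero coordinates. Call a step of the walk \emph{old} if it changes a coordinate that is nonzero in $x$ or that was changed earlier. Given the past, each of the first $\ell$ steps is old with probability at most $2\ell/d$. If the walk is at $x$ at time $\ell$, then every step that is not old is followed by an old step in the same coordinate. Hence at least $\ell/2$ steps are old, and $p_\ell(x)\le2^\ell(2\ell/d)^{\ell/2}$. This gives (A2).

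Let the base graph have degree $r_0$ and diameter $D$. Given $g\ne0$, fix a geodesic in each coordinate, and let $t\le Dd$ be their total length. Counting the ways to interleave them gives $p_t(g)\ge t!\,(D!)^{-d}(r_0d)^{-t}\ge(D!)^{-d}(t/(er_0d))^t\ge e^{-O(d)}$. For $g=0$ take $t=0$. This gives (A3).
\end{proof}

\section{Solving the first-moment equation}\label{app:solve}

\subsection{Growth of the first moment}

Let $\delta_0$ be given by (A2) for $\ee_0:=(e\kappa)^{-3}$, and put $h_0:=\lfloor\delta_0N/3\rfloor$.

\begin{lemma}\label{lem:growth}
Fix $C\ge2$ and let $\eta=\delta_0/(2C)$. The following hold for large $n$ and all $g$.
\begin{enumerate}[(i)]
\item If $1\le t\le3h_0$, then $m_t(g)\le e^{-t}$.
\item If $3h_0\le t\le CN$ and $m_t(g)\ge e^{-\eta N}$, then $m_{t+2i}(g)\ge e^{2\eta i}m_t(g)$ for all integers $i\ge0$.
\item For $0<\beta\le\eta$, at most $(1+1/\eta)\beta N+2$ times $t\in[1,CN]$ satisfy $e^{-\beta N}\le m_t(g)<1$.
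\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is immediate from (A2).

(ii) Write $h=h_0$. Let $(X_j)$ be the simple random walk conditioned on $X_0=0$ and $X_t=g$. The law of $X_j$ is $\pi_j(x)=p_j(x)p_{t-j}(g-x)/p_t(g)$. Let $\tilde\pi_j$ be the law of $(X_{j-1},X_j)$, and define
\begin{align*}
f_j&:=\E\log\frac{\tilde\pi_j(X_{j-1},X_j)}{\pi_{j-1}(X_{j-1})P(X_{j-1},X_j)}=\E\log\frac{p_{t-j}(g-X_j)}{p_{t-j+1}(g-X_{j-1})},\\
f'_j&:=\E\log\frac{\tilde\pi_j(X_{j-1},X_j)}{\pi_{j}(X_{j})P(X_{j-1},X_j)}=\E\log\frac{p_{j-1}(X_{j-1})}{p_j(X_j)}.
\end{align*}
The sum of $f_j$ telescopes:
\[
\sum_{j=h+1}^{t-h}f_j=\E\log p_h(g-X_{t-h})-\E\log p_{t-h}(g-X_h)\le h\log\ee_0-\log p_t(g).
\]
Here we used (A2), and that $\E\log(p_{t-h}(g-X_h)/p_t(g))\ge0$, since it is the relative entropy of $\pi_h$ with respect to $p_h$. By time reversal, the same bound holds for the sum of $f_j'$. We have $-\log p_t(g)\le t\log\kappa+\eta N$ and $\eta N\le h$. So some $j$ satisfies
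\[
\frac{f_j+f_j'}2\le\frac{(t-3h)\log\kappa-2h}{t-2h}\le\log\kappa-\frac{2h}{CN}\le\log\kappa-\eta.
\]
For this $j$, Jensen's inequality gives
\[
\|P\sqrt{\pi_j}\|\ge\langle\sqrt{\pi_{j-1}},P\sqrt{\pi_j}\rangle\ge\E\Big[\frac{P(X_{j-1},X_j)\sqrt{\pi_{j-1}(X_{j-1})\pi_j(X_j)}}{\tilde\pi_j(X_{j-1},X_j)}\Big]\ge e^{-(f_j+f_j')/2}\ge\frac{e^\eta}{\kappa}.
\]
Finally, symmetrize in $x$ and $y$ below, and apply the arithmetic--geometric mean inequality and \eqref{eq:spectral}:
\[
p_{t+2i}(g)=\sum_{x,y}p_j(x)P^{2i}(x,y)p_{t-j}(g-y)\ge p_t(g)\langle\sqrt{\pi_j},P^{2i}\sqrt{\pi_j}\rangle\ge p_t(g)\Big(\frac{e^\eta}\kappa\Big)^{2i}.
\]

(iii) By (i), at most $\beta N$ such times are below $3h_0$. By (ii), at most $\beta N/(2\eta)+1$ of the others have any given parity.
\end{proof}

Since $p_{2i}(0)=\|p_i\|^2\ge1/n$, the time $t$ in (A3) satisfies $p_{t+2i}(g)\ge n^{-C_0-1}$ for all $i$. Hence $t_*(g)=O(N)$ uniformly in $g$. By Lemma \ref{lem:growth}, all the times $t_*(g)+2i$ are good, so
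\begin{align}
L_{T'}(g)\ge L_T(g)+\frac{T'-T}2-1\qquad\text{whenever }t_*(g)\le T\le T'.\label{eq:L}
\end{align}
The sum in \eqref{eq:T} exceeds $1$ if some $L_T(g)$ vanishes. Together with \eqref{eq:L} and Lemma \ref{lem:growth}(i), this shows that
\begin{align}
3h_0<t_*(g)\le T_*=O(N).\label{eq:order}
\end{align}
In Appendices \ref{app:fpt} and \ref{app:cover} we fix $C$ with $T_*+3N\le CN$, and the corresponding $\eta$.

\subsection{Asymptotics on the hypercube}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
Let $|g|/d\to\alpha$. We first show that
\begin{align}
d^{-1}\log m_t(g)\to\Phi(c,\alpha)\qquad\text{if }t/d\to c>\alpha\text{ and }t\equiv|g|\pmod2.\label{eq:LD}
\end{align}
For $v>0$, let $Y_v$ be a sum of $d$ independent Poisson$(v)$ variables, $|g|$ of them conditioned to be odd and the rest conditioned to be even. Summing over the number of steps in each coordinate gives
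\begin{align}
p_t(g)=\frac{t!}{(dv)^t}(\sinh v)^{|g|}(\cosh v)^{d-|g|}\,\p(Y_v=t).\label{eq:tilt}
\end{align}
The upper bound in \eqref{eq:LD} follows from Stirling's formula. For the lower bound, note that $\E[Y_v]/d\to v(\alpha\coth v+(1-\alpha)\tanh v)$, which increases continuously from $\alpha$ to $\infty$. We can thus choose $v=v_d$, converging to a positive limit, with $\E[Y_v]=t-d^{2/3}$. As $Y_v$ has variance $O(d)$, some $t'\in[t-2d^{2/3},t]$ has $\p(Y_v=t')\ge1/d$. This $t'$ has the parity of $t$, so $p_t(g)\ge p_{t'}(g)d^{-(t-t')/2}$. Applying \eqref{eq:tilt} at $t'$ proves \eqref{eq:LD}, and shows that $\Phi$ is finite.

(i) Let $c'\ge\alpha$ be a subsequential limit of $t_*(g)/d$. By Lemma \ref{lem:growth}(ii) and \eqref{eq:LD}, $\Phi(c,\alpha)>0$ for all $c>c'$. Hence $c_\kappa(\alpha)\le c'$. Conversely, suppose that $c>\alpha$ and $\Phi(c,\alpha)\ge0$. Then $m_t(g)\ge e^{-o(d)}$ for some $t\sim cd$, and parts (i) and (ii) of Lemma \ref{lem:growth} give $t_*(g)\le t+o(d)$. Hence $c'\le c_\kappa(\alpha)$. So $t_*(g)/d\to c_\kappa(\alpha)$ along every sequence with $|g|/d\to\alpha$. This implies both the continuity of $c_\kappa$ and the uniformity.

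(ii) If $\kappa\alpha\ge e$, take $|g|=\lceil\alpha d\rceil$. Then $m_{|g|}(g)\ge(\kappa|g|/(ed))^{|g|}\ge1$, so $c_\kappa(\alpha)=\alpha$. If $0<\kappa\alpha<e$, a small fixed $v$ in \eqref{eq:Phi} shows that $\Phi(c,\alpha)<0$ for $c$ close to $\alpha$, so $c_\kappa(\alpha)>\alpha$. Also $c_\kappa(0)>0$ by \eqref{eq:order}. In these cases $\Phi(\cdot,\alpha)$ is negative before $c_\kappa(\alpha)$ and positive after it. It is continuous, being the sum of $c\log c$ and a finite concave function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}, given Theorem \ref{thm:general}]
By Lemma \ref{lem:power} and Proposition \ref{prop:solve}, it remains to show that $T_*/d\to\ccov_\kappa$. The hypercube is bipartite, so the good times for $g$ are exactly $t_*(g)+2i$, $i\ge0$. For $T=\lfloor ad\rfloor$, the vertices of weight $\alpha d$ therefore contribute
\[
\exp\Big(d\Big[H(\alpha)-\tfrac12\kappa(1-q)\big(a-c_\kappa(\alpha)\big)_++o(1)\Big]\Big)
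\]
to the sum in \eqref{eq:T}, uniformly in $\alpha$. If $a>\ccov_\kappa$, all $d+1$ contributions are exponentially small. If $a<\ccov_\kappa$, take a maximizer $\alpha$ in \eqref{eq:ccov}. Then either $a<c_\kappa(\alpha)$ and some $L_T(g)$ vanishes, or the contribution of weight $\lfloor\alpha d\rfloor$ is exponentially large. In both cases the sum exceeds $1$.
\end{proof}

\section{Proofs for first passage times}\label{app:fpt}

\subsection{First moment computation}

\begin{proof}[Proof of Theorem \ref{thm:general}(i), lower bound]
Fix $\gamma\in(0,1]$. If $3h_0\le t\le t_*(g)-\gamma N$, then $m_t(g)<e^{-\eta\gamma N/2}$, since otherwise Lemma \ref{lem:growth}(ii) would give a good time before $t_*(g)$. Given $\ee<1/(2\kappa)$, take $\delta$ from (A2). By \eqref{eq:first} and Lemma \ref{lem:growth}(i),
\[
\p(\tau(g)\le t_*(g)-\gamma N)\le\sum_{1\le t\le\delta N}(\kappa\ee)^t+\sum_{t>\delta N}e^{-t}+CNe^{-\eta\gamma N/2}\le2\kappa\ee+o(1),
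\]
uniformly in $g$. Let $\ee\to0$.
\end{proof}

\subsection{Balanced bridges}

Suppose that $p_t(g)>0$, and let $\rho\in[1,r]$ be the branching factor that solves the first-moment equation exactly: $\rho^tp_t(g)=1$. Let $\nu$ be the uniform law on the words $\xi\in S^t$ with sum $g$. For $I\subseteq[t]$, write $\xi(I)=\sum_{i\in I}\xi_i$. Put
\[
\omega:=\lceil10\sqrt{t\log t}\,\rceil,\qquad\Delta:=4\omega\log(tr).
\]
If $t\le CN$, then (A1) gives $\Delta=o(N^{2/3})$, that is, $e^\Delta=M^{o(1)}$.

\begin{lemma}\label{lem:bridge}
Let $t\ge4$ and $1\le h<t$. Suppose that $\max_xp_h(x)\le\ee^h$ and $\rho\ee\le1/e$. With $\nu$-probability at least $1/2$, the word $\xi$ is \emph{balanced}, meaning that every interval $I\subseteq[t]$ of length $\ell>h$ satisfies
\begin{align}
\rho^\ell p_\ell(\xi(I))\le\exp\big(\Delta-h(t-\ell)/t\big).\label{eq:balanced}
\end{align}
\end{lemma}

\begin{proof}
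Let $\mu_j$ be the uniform law on $S^j$. Under $\nu$, any $j$ coordinates have density
\[
F_j(\zeta):=\rho^tp_{t-j}(g-\zeta_1-\dots-\zeta_j)
\]
with respect to $\mu_j$. With $j=t-\ell$, the left side of \eqref{eq:balanced} is $\rho^{-j}F_j((\xi_i)_{i\notin I})$. It equals $1$ if $j=0$. Define $\sigma$ by $e^{(t-h)\sigma}=\rho^t\ee^h$. Then $F_{t-h}\le e^{(t-h)\sigma}$, so $\sigma\ge0$. Also
\[
\log\rho-\sigma=\frac{h}{t-h}\log\frac1{\rho\ee}\ge\frac ht.
\]
There are at most $t^2$ intervals. It therefore suffices to show, for $1\le j\le t-h$, that the first $j$ coordinates lie in
\[
W:=\{\zeta\in S^j:F_j(\zeta)>e^{j\sigma+\Delta}\}
\]
with $\nu$-probability at most $2t^{-3}$. Suppose not.

Let $W^+$ consist of the words within Hamming distance $\omega$ of $W$. A Hamming ball of radius $\omega$ has at most $(tr)^\omega$ elements, so Markov's inequality gives
\begin{align}
\mu_j(W^+)\le(tr)^\omega\mu_j(W)\le\exp\big(-j\sigma-3\omega\log(tr)\big).\label{eq:small}
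\end{align}
For a uniform permutation $\pi$ of $[t]$, write $\xi^\pi=(\xi_{\pi(1)},\dots,\xi_{\pi(j)})$. Let $\Omega$ be the set of words $\xi$ for which $\xi^\pi\in W$ with probability at least $t^{-3}$. This set is invariant under permutations. Since $\nu$ is exchangeable, our supposition gives $\nu(\Omega)\ge t^{-3}$.

Fix $\xi\in\Omega$, and let $Y$ be the Hamming distance from $\xi^\pi$ to $W$. Since $Y=0$ with probability at least $t^{-3}$, (F2) gives $\E[Y]\le\sqrt{24t\log t}$. A second use of (F2) gives $Y\le\omega$ with probability at least $1-t^{-3}$. Hence, under the exchangeable law $\nu(\cdot\mid\Omega)$, the first $j$ coordinates lie in $W^+$ with probability at least $1-t^{-3}$.

Let $D(\cdot)$ be as in (F3) for this law. Its first $t-h$ coordinates have density at most $t^3e^{(t-h)\sigma}$, so (F3) yields
\[
D(j)\le\frac j{t-h}D(t-h)\le j\sigma+3\log t.
\]
On the other hand, the data processing inequality for the indicator of $W^+$ and \eqref{eq:small} yield
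\[
D(j)\ge(1-t^{-3})\big(j\sigma+3\omega\log(tr)\big)-\log2.
\]
These two bounds contradict each other, because $j\sigma\le t\log r$ and $\omega\ge10$.
\end{proof}

\subsection{Second moment computation}

\begin{proposition}\label{prop:connect}
Fix $\beta>0$. The following holds for large $n$. Let $t\le CN$, $m_t(g)\ge e^{\beta N}$ and $0\le k\le4w$. Let $A,B\subseteq\Gamma$ have at least $M/2$ elements each, and suppose that $y-x-g$ is a sum of exactly $k$ elements of $S$ for all $x\in A$ and $y\in B$. Then
\[
\Q\big(\text{no path leads from }A\times\{0\}\text{ to }B\times\{t+k\}\big)\le e^{-N^2}.
\]
\end{proposition}

\begin{proof}
We have $\rho\le\kappa e^{-\beta/C}$, so $\lambda:=\rho/(pr)\le e^{-\beta/(2C)}$ for large $n$. Fix $\ee>0$ such that $\kappa\ee\le1/e$ and
\[
\lambda_1:=e^{-\beta/(2C)}+\kappa\sqrt\ee<1.
\]
Take $\delta$ from (A2), and let $h=\min\{\lfloor\delta N\rfloor,h_0\}$. By \eqref{eq:order}, $h\le t/3$, and both $h$ and $t$ are of order $N$. For a balanced word $\xi$ and every interval $I$ of length $\ell\ge1$, we have
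\begin{align}
\rho^\ell p_\ell(\xi(I))\le b(\ell):=\begin{cases}(\kappa\sqrt\ee)^\ell,&\ell\le h,\\ \exp(\Delta-h(t-\ell)/t),&\ell>h.\end{cases}\label{eq:b}
\end{align}

Put $t_1=\lfloor t/2\rfloor$. For each $(x,y)\in A\times B$, fix a word of length $k$ with sum $y-x-g$, and call it the \emph{connector}. Given a balanced $\xi$, consider the path that starts at $(x,0)$, takes the steps $\xi_1,\dots,\xi_{t_1}$, then the connector, and then $\xi_{t_1+1},\dots,\xi_t$. It ends at $(y,t+k)$, and distinct triples $(x,y,\xi)$ give distinct paths. Let $Z$ count those of these paths that are present.

Each path has $t+k$ arrows. So in (F1), the ratio $\Lambda/\E[Z]^2$ is the average over paths $\Pi$ of
\[
R(\Pi):=\E\big[p^{-|\Pi\cap\Pi'|};\ \Pi\cap\Pi'\ne\emptyset\big].
\]
Here $\Pi'$ is the path of a uniform triple $(x,y,\xi)$, and $\Pi\cap\Pi'$ is the set of shared arrows. We fix $\Pi$ and show that $R(\Pi)\le M^{-1/3}$.

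\textbf{Step I: prescribing the shared arrows.}
Condition on $(x,y)$, and let $X_i=\xi_1+\dots+\xi_i$. Let $J\subseteq[t]$ be the set of $i$ for which the arrow of $\Pi'$ carrying the step $\xi_i$ belongs to $\Pi$. Call the maximal intervals of $[t]\setminus J$ the \emph{gaps}. Specifying $J$ prescribes $X_{i-1}$ and $X_i$ for all $i\in J$. As $X_0=0$ and $X_t=g$, it also prescribes the sum $\xi(I)=z_I$ over each gap $I$. The $\nu$-probability of these values is at most
\[
\frac{r^{-|J|}}{p_t(g)}\prod_Ip_{|I|}(z_I)=\Big(\frac\rho r\Big)^{|J|}\prod_I\rho^{|I|}p_{|I|}(z_I).
\]
By Lemma \ref{lem:bridge}, conditioning on $\xi$ being balanced costs a factor of at most $2$. Hence $p^{-|J|}$ times the probability of a given $J$ is at most
\begin{align}
2\lambda^{|J|}\prod_I\Big(\rho^{|I|}p_{|I|}(z_I)\,\mathbf 1\big\{\rho^{|I|}p_{|I|}(z_I)\le b(|I|)\big\}\Big).\label{eq:pin}
\end{align}
If $X_{t_1}$ is prescribed as well, the same bound holds with the gaps cut between $t_1$ and $t_1+1$.

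\textbf{Step II: summing over the gaps.}
For $0\le u\le t$, let $U(u)$ be the sum of $\lambda^{|J|}\prod_Ib(|I|)$ over all $J\subseteq[u]$, where $I$ runs over the maximal intervals of $[u]\setminus J$. Call a gap \emph{long} if its length exceeds $h$. The sets $J$ with no long gap contribute at most $(\lambda+\kappa\sqrt\ee)^u\le\lambda_1^u$.

There are at most $a:=\lfloor t/h\rfloor=O(1)$ long gaps, and at most $(t+1)^{2a}$ ways to place them. If there is at least one, their factors multiply to at most $e^{a\Delta-h(t-u)/t}$. Once they are placed, the sum over the remaining indices is at most a power of $\lambda_1$, and so at most $1$. Therefore
\[
U(u)\le\lambda_1^u+(t+1)^{2a}e^{a\Delta-h(t-u)/t}.
\]
In particular, $U(u)\le M^{o(1)}$ for all $u\le t$, and $U(u)\le e^{-cN}$ for $t/3\le u\le2t/3$.

\textbf{Step III: paths that share an arrow of the connector.}
Given $(x,y)$, such an arrow prescribes $X_{t_1}$, and there are at most $k$ possibilities. The connector contributes at most $p^{-k}$ to $p^{-|\Pi\cap\Pi'|}$. By (A1), $p^{-k}\le\exp(O(N^{3/4+1/7}))=e^{o(N)}$. By \eqref{eq:pin}, these paths contribute at most
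\[
2kp^{-k}U(t_1)U(t-t_1)\le e^{-cN}
\]
to $R(\Pi)$.

\textbf{Step IV: the remaining paths.}
Now $J\ne\emptyset$ and $|\Pi\cap\Pi'|=|J|$. Suppose first that $J$ meets $[t_1]$, and write $\min J=\ell+1$, so that $0\le\ell<t/2$. The initial gap $[\ell]$, which may be empty, has sum $v-x$, where $v$ is the position of $\Pi$ at time $\ell$. In \eqref{eq:pin}, bound the factors of all other gaps by $b(\cdot)$, which does not depend on $x$, and then average over $x\in A$.

The average of $p_\ell(v-x)$ is at most $2/M$. If $\ell\le h$, the averaged factor of the initial gap is thus at most
\[
\kappa^\ell\min\{2/M,\ee^\ell\}\le(2/M)^{1/2}(\kappa\sqrt\ee)^\ell\le(2/M)^{1/2}.
\]
For $\ell=0$ this is the cost of the requirement $x=v$. If $\ell>h$, the factor is at most $b(\ell)\le e^{\Delta-h/2}$. Summing over $\ell$ and over the rest of $J$, we get a contribution of at most
\[
2t\big((2/M)^{1/2}+e^{\Delta-h/2}\big)\max_uU(u)\le M^{-1/2+o(1)}.
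\]
If $J$ does not meet $[t_1]$, the final gap has length less than $t/2$. Its sum is $y-v$, where $v$ is the position of $\Pi$ after the last shared arrow. Averaging over $y\in B$ gives the same bound.

\textbf{Step V: conclusion.}
Steps III and IV give $R(\Pi)\le M^{-1/3}$. By (F1), $\Q(Z=0)\le\exp(-M^{1/3}/2)\le e^{-N^2}$.
\end{proof}

\subsection{Bootstrapping and the upper bound}

Let $\cE$ be the event that $|V_u|\ge M$ for some $u\le w$. For a finite set $W$ of times, the \emph{backward exploration} from $\{g\}\times W$ is defined as follows. Put $B_u=\emptyset$ for $u$ later than all times in $W$. Let $B_u^-$ be the set of $x$ such that $(x,u)$ has an arrow into $B_{u+1}$. Put $B_u=B_u^-\cup\{g\}$ if $u\in W$, and $B_u=B_u^-$ otherwise. Thus $x\in B_u$ exactly when a path, possibly of length zero, leads from $(x,u)$ to $\{g\}\times W$.

\begin{lemma}\label{lem:boot}
Fix $\theta\in(q,1)$. There is an integer $w_0=O(N^{2/3})$ such that the following hold for large $n$.
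\begin{enumerate}[(i)]
\item $\p(\cE^c)\le e^{-cw}$.
\item For every $g$, every $u_0$ and every $W\subseteq(u_0+w_0,u_0+w]$,
\[
\Q\big(|B_u|<M\text{ for all }u_0\le u\le u_0+w\big)\le2\theta^{|W|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^{-\kappa(1-\theta)}<\theta$, we can choose $\kappa'<\kappa$ such that $\varphi(s):=e^{-\kappa'(1-s)}$ satisfies $\varphi(\theta)<\theta$. Let $s\in(0,1)$. Under $\Q$, given $B_{u+1}$, the vertices $y$ belong to $B_u^-$ independently with probabilities $1-e^{-\kappa P(y,B_{u+1})}$. If $|B_{u+1}|<M$, Lemma \ref{lem:expand} gives
\begin{align}
\E_\Q\big[s^{|B_u^-\setminus\{g\}|}\,\big|\,B_{u+1}\big]\le\varphi(s)^{|B_{u+1}|}.\label{eq:back}
\end{align}
For the cobra walk, $s^{|V_{u+1}|}$ is the probability that $V_{u+1}$ avoids an independent random set containing each vertex with probability $1-s$. If $|V_u|<M$, then \eqref{eq:z}, the symmetry of $P$ and Lemma \ref{lem:expand} give
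\begin{align}
\E\big[s^{|V_{u+1}|}\,\big|\,V_u\big]\le\prod_y\Big(1-(1-s)\big(1-e^{-\kappa P(y,V_u)}\big)\Big)\le\varphi(s)^{|V_u|}.\label{eq:forward}
\end{align}

Put $s_0=1-M^{-2}$ and $s_{i+1}=\varphi(s_i)$. By convexity, $(1-\varphi(s))/(1-s)$ is at least $(1-\varphi(\theta))/(1-\theta)>1$ on $[\theta,1)$. So $s_{w_0}\le\theta$ for some $w_0=O(\log M)$. Start either process from a set $A$, and iterate \eqref{eq:back} or \eqref{eq:forward} with the parameters $s_0,s_1,\dots$, beginning at the last step. The probability that $A$ and the next $w_0$ sets all have size less than $M$ is then at most
\[
s_0^{-M}s_{w_0}^{|A|}\le2\theta^{|A|}.
\]

We apply this to the last $w_0$ steps, and use $s=\theta$ for the earlier ones. In (i), each earlier step gains a factor $\varphi(\theta)/\theta<1$, because $|V_u|\ge1$. In (ii), each time $u\in W$ gains a factor $\theta$, because then $|B_u|=1+|B_u^-\setminus\{g\}|$.
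\end{proof}

\begin{proposition}\label{prop:upper}
Fix $\gamma\in(0,1]$ and $\theta\in(q,1)$. Uniformly in $g$ and $T\le T_*+N$,
\[
\p\big(\tau(g)>T+\gamma N\,\big|\,\cE\big)\le e^{o(N)}\theta^{L_T(g)}+e^{-N^2}.
\]
\end{proposition}

\begin{proof}
Let $a\le w$ be the first time with $|V_a|\ge M$. Condition on the cobra walk up to time $a$, and put $A=V_a$. Let $W$ consist of the times $s'+2\lfloor\gamma N/2\rfloor$, where $s'\le T$ is good for $g$. They all exceed $3h_0$. By Lemma \ref{lem:compare}, it suffices to bound the $\Q$-probability that no path leads from $A\times\{a\}$ to $\{g\}\times W$.

Divide time into blocks $(jw,(j+1)w]$, and delete from $W$ the first $w_0$ times of each block. This removes $O(Nw_0/w)=o(N)$ times. Visit the blocks that meet $W$, from the latest to the earliest. In each one, run down to time $jw$ a fresh backward exploration that uses only the times of $W$ in that block. Stop as soon as some $B_u$ has at least $M$ elements. Different blocks use disjoint sets of arrows. By Lemma \ref{lem:boot}(ii), the probability that we never stop is at most $2^{O(N/w)}\theta^{L_T(g)-o(N)}$.

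Suppose that we stop at time $u$. The arrows between times $a$ and $u$ have not been examined. For each $y\in B_u$, a path leads from $(y,u)$ to some $(g,s)$ with $s\in W$ and $u\le s\le u+w$. Choose $B\subseteq B_u$ of size at least $M/2$ on which these times $s$ have the same parity. Let $t\in\{u-3w-1,u-3w\}$ have that parity, and put $k=u-a-t$. Then $2w\le k\le4w$.

For $x\in A$ and $y\in B$, the element $y-x-g$ is a sum of $a+s-u\le2w$ elements of $S$. This number has the parity of $k$. By adding cancelling pairs, we can write $y-x-g$ as a sum of exactly $k$ elements. Moreover, the good time $s'=s-2\lfloor\gamma N/2\rfloor$ has the parity of $t$, and $t-s'\ge\gamma N/2$. Lemma \ref{lem:growth}(ii) gives $m_t(g)\ge e^{\eta\gamma N/2}$. By Proposition \ref{prop:connect}, a path leads from $A\times\{a\}$ to $B\times\{u\}$ except with probability $e^{-N^2}$. Such a path extends to $\{g\}\times W$.
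\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i), upper bound]
Take $T=t_*(g)+\gamma N$, so that $L_T(g)\ge\gamma N/2$ by \eqref{eq:L}. Proposition \ref{prop:upper} and Lemma \ref{lem:boot}(i) give $\p(\tau(g)>t_*(g)+2\gamma N)\to0$ uniformly in $g$.
\end{proof}

\section{Proofs of results on cover times}\label{app:cover}

The order of $T_*$ was found in \eqref{eq:order}. Fix $\gamma\in(0,1]$.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii), upper bound]
Let $T=T_*+\gamma N$. By \eqref{eq:L} and the definition of $T_*$,
\[
\sum_g\theta^{L_T(g)}\le(\theta/q)^{CN}q^{\gamma N/2-1}\sum_gq^{L_{T_*}(g)}\le e^{-cN},
\]
provided that $\theta$ is close enough to $q$. Proposition \ref{prop:upper} and a union bound over $g$ give
\begin{align}
\p(\tcov>T_*+2\gamma N\mid\cE)\le e^{-cN}.\label{eq:coverup}
\end{align}
Since $\p(\cE)\to1$, this is the upper bound in probability.

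The active set is never empty, and we may restart the walk from any one active vertex. By translation invariance,
\begin{align}
\p(\tcov>jT')\le\p(\tcov>T')^j\qquad\text{for all }j,T'\in\mathbb N.\label{eq:restart}
\end{align}
Taking $T'=\lceil T_*+2\gamma N\rceil$ gives $\E[\tcov]\le(1+o(1))T'$. Let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
At each of the first $\lfloor N/w\rfloor$ multiples of $w$, pick an active vertex and follow its descendants for $w$ rounds. By Lemma \ref{lem:boot}(i), one of these attempts reaches size $M$ except with probability $e^{-cN}$. From the start of the first successful attempt, the descendants form a translate of the cobra walk conditioned on $\cE$. So \eqref{eq:coverup} gives $\p(\tcov>T_*+3N)\le n^{-c}$, and \eqref{eq:restart} proves the first claim.

The infected set at round $T$ of the epidemic with source $g$ has the law of $B_0$ under $\p$, in the backward exploration with $W=\{0,\dots,T\}$. This is the duality of \cite{CRR16}. A given vertex $x$ is missing from this set with probability at most $\p(\tau(g-x)>T)\le\p(\tcov>T)$. A union bound over $x$ proves the second claim.
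\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii), lower bound]
Let $T=T_*-\gamma N$. If $t_*(g)>T$ for some $g$, then part (i) gives $\tcov\ge T-\gamma N$ with probability $1-o(1)$. We may therefore assume that $t_*(g)\le T$ for all $g$. By \eqref{eq:L} and the minimality of $T_*$, there is a constant $c_1>0$ such that
\[
\sum_gq^{L_T(g)}\ge q^{2-\gamma N/2}\sum_gq^{L_{T_*-1}(g)}\ge e^{3c_1N}.
\]
Put $W_g=\{1\le s\le T:m_s(g)\ge e^{-\beta N}\}$. By Lemma \ref{lem:growth}(iii), we can fix $\beta>0$ so small that
\begin{align}
\sum_gq^{|W_g|}\ge e^{2c_1N}.\label{eq:watched}
\end{align}
Run the backward exploration from $\{g\}\times W_g$ under $\p$. For integer constants $\ell$ and $K$ to be chosen, define
\[
\cD_g:=\big\{|B_u|\le K\text{ for all }u\ge0,\text{ and }B_u^-=\emptyset\text{ for all }u\in\{0,\ell,2\ell,\dots\}\big\}.
\]
On $\cD_g$ the exploration starts afresh at each multiple of $\ell$. So $\cD_g$ is an intersection of independent events, one for each block $(j\ell,(j+1)\ell]$. It depends only on the arrows that leave vertices within distance $\ell$ of $g$.

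\textbf{Step I: the probability of $\cD_g$.}
Given $B_{u+1}$ of size $i\le K$, the vertices $x$ belong to $B_u^-$ independently with probabilities $1-z(P(x,B_{u+1}))$. Each of these is $O(1/r)$, and their sum is $\kappa i+O(1/r)$. Hence $|B_u^-|$ is within total variation distance $o(1)$ of Poisson$(\kappa i)$, and $g\in B_u^-$ with probability $o(1)$. Within one block, and until they exceed $K$, the sizes $|B_u|$ can thus be coupled with a Poisson$(\kappa)$ Galton--Watson process that receives one immigrant at each time in $W_g$. The coupling fails with probability $o(1)$, uniformly in $g$ and in the block.

Let $q_i>0$ be the probability that the line of one individual is extinct by generation $i\ge1$. Since $\kappa q<1$, we have $q_i\uparrow q$ geometrically fast, and so $c_0:=\prod_{i\ge1}(q_i/q)>0$. If the block contains $k$ times of $W_g$, all $k$ lines are extinct by time $j\ell$ with probability at least $c_0q^k$. Given $\ell$, choose $K$ so large that the process exceeds size $K$ within the block with probability at most $c_0q^\ell/4$. For large $n$, the event of the block then has probability at least $c_0q^k/2$. Thus
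\[
\p(\cD_g)\ge(c_0/2)^{T/\ell+1}q^{|W_g|}.
\]
By \eqref{eq:watched}, we can fix $\ell$ so large that $Y:=\sum_g\mathbf 1_{\cD_g}$ satisfies $\E[Y]\ge e^{c_1N}$.

\textbf{Step II: concentration.}
Each $\cD_g$ is independent of $\cD_{g'}$ for all but at most $(r+1)^{2\ell}=e^{o(N)}$ vertices $g'$. Hence $\operatorname{Var}(Y)\le e^{o(N)}\E[Y]$. By Chebyshev's inequality, $Y\ge\E[Y]/2$ with probability $1-o(1)$.

\textbf{Step III: visits at the other times.}
Fix $g$, and condition on a realization of all the sets $B_u^-$ for which $\cD_g$ holds. This specifies, for each site $(x,u)$, only whether it has an arrow into $B_{u+1}$. The choices at different sites therefore remain independent.

Since $B_0^-=\emptyset$, the vertex $g$ is not visited at any time in $W_g$. For the same reason, no path from $(0,0)$ meets a site $(x,u)$ with $x\in B_u^-$. At every other site, \eqref{eq:z} shows that a given arrow has conditional probability at most $(\kappa/r)(1-\kappa K/r)^{-1}$. Summing over paths,
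\[
\p(\tau(g)\le T\mid\cD_g)\le\sum_{\substack{1\le s\le T\\ s\notin W_g}}m_s(g)\Big(1-\frac{\kappa K}r\Big)^{-s}\le e^{-\beta N+o(N)},
\]
uniformly in $g$.

\textbf{Step IV: conclusion.}
Let $Y'$ count the vertices $g$ for which $\cD_g$ holds and $\tau(g)\le T$. Step III gives $\E[Y']=o(\E[Y])$, so $Y'<\E[Y]/2$ with probability $1-o(1)$. By Step II, we then have $Y>Y'$, and hence $\tcov>T$, with probability $1-o(1)$. Since $\gamma$ is arbitrary, this is the lower bound in probability. The lower bound on $\E[\tcov]$ follows from it.
\end{proof}

\end{document}
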